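\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Pp}{{\mathbb{P}}}
\newcommand{\bo}{{\mathfrak{b}}}
\newcommand{\gp}{{\mathfrak{g}}}
\newcommand{\pa}{{\mathfrak{p}}}
\newcommand{\He}{{\mathcal{H}}}
\newcommand{\Or}{{\mathcal{O}}}
\newcommand{\X}[1]{{\mathcal{X}}_{#1}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Components of highest-weight Hessenberg varieties]{One limit finds the components of highest-weight Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tymoczko showed that Hessenberg varieties need not be pure dimensional by identifying the components of the Hessenberg varieties of a highest root vector as explicit Schubert varieties. We give a short proof of her theorem, for $GL_n$ and in every Lie type. A classical limit along a one-parameter subgroup shows directly that the relevant varieties are irreducible. The proof needs no combinatorial description of the Bruhat order and no theorem on Demazure modules. We also extend her dimension formula and purity criterion to all types.
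\end{abstract}

\maketitle

\section{Introduction: Setting and notation}

The points of the flag variety of $\C^n$ are the chains of subspaces $0=V_0\subset V_1\subset\cdots\subset V_n=\C^n$ with $\dim V_k=k$. A matrix $X$ and a weakly increasing function $h:\{1,\ldots,n\}\to\{0,\ldots,n\}$ single out the flags with $XV_k\subseteq V_{h(k)}$ for every $k$. These flags form the Hessenberg variety $\He(X,h)$.

Tymoczko \cite{T} discovered that the components of a Hessenberg variety can have different dimensions, even when the variety is connected. Her main theorem concerns the highest root vector $X=E_{1n}$. Each off-diagonal position $(i,j)$ of a matrix determines a Hessenberg variety of $E_{1n}$, and she proves that it is the Schubert variety of the largest permutation with $w(i)=1$ and $w(j)=n$ \cite[Lemma 2.2]{T}. From this she obtains the components of every $\He(E_{1n},h)$, their dimensions, and a criterion for purity \cite[Corollaries 2.5, 2.9, 2.10]{T}. She also proves the identification with Schubert varieties in every Lie type \cite[Proposition 4.5]{T}. We reprove all of these statements.

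The work in \cite{T} lies in showing that one Weyl group element is above many others in the Bruhat order. For $GL_n$ this takes a sequence of column moves and an induction. In general it takes a root-by-root description of certain $B$-submodules of $\gp$, a result of Stembridge, and a case analysis on the Dynkin diagram. Abe and Crooks \cite{AC} also find components by locating Bruhat-maximal elements, and Goldin and Precup \cite{GP} prove a scheme-theoretic version for $GL_n$ with determinantal ideals. The shortest earlier proof we know is that of Escobar, Precup, and Shareshian \cite[Section 3]{EPS}, which covers all highest weights. It quotes the theorem of Bernstein, Gelfand, and Gelfand that inclusions of Demazure modules follow the Bruhat order \cite[Theorem 2.9]{BGG}, extended to singular weights. That theorem carries the difficulty.

We prove instead that the Hessenberg variety in question is \emph{irreducible}. It is then automatically a Schubert variety, and the Bruhat inequalities come out as consequences. Irreducibility follows from one limit: conjugating by a diagonal matrix and rescaling can kill every entry of a matrix except a chosen off-diagonal one.

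This kind of limit is not new. Fomin and Zelevinsky use it to decide which Pl\"ucker coordinates vanish on a Schubert variety \cite[Section 3.3]{FZ}; they credit Littelmann and trace the argument to Gelfand and Serganova \cite[Section 5]{GS}. Lemma \ref{limit} below is that argument in the adjoint representation. Our contribution is to observe that it proves Tymoczko's theorem directly.

Section \ref{main} gives the proof for $GL_n$. Section \ref{semisimple} records Tymoczko's semisimple example. Section \ref{types} checks that the proof applies unchanged in every type, and Section \ref{questions} lists two questions.

\subsection{Orbits and Schubert cells} \label{standard}

Until Section \ref{types}, let $G=GL_n(\C)$ with $n\geq 2$, let $B$ be its upper-triangular subgroup, and let $W$ be the group of permutation matrices, with $we_k=e_{w(k)}$. The flag variety is $G/B$, and square brackets denote images in $G/B$. We use two textbook facts, valid for any connected reductive group (see \cite{Sp}).

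The first is the Bruhat decomposition. The $B$-orbits in $G/B$ are the Schubert cells $[Bw]$, one for each $w\in W$. Each cell is open in its closure, the Schubert variety $Y_w$. This variety is irreducible, contains $[1]$, and has dimension $\ell(w)$, which for a permutation is its number of inversions. The Bruhat order is defined by $u\leq w$ if and only if $[u]\in Y_w$.

The second is that the map from $G$ onto one of its orbits is open. Like any continuous open map, it satisfies
\begin{equation} \label{open}
\pi^{-1}(\overline{S})=\overline{\pi^{-1}(S)}
\end{equation}
for every subset $S$ of the orbit.

\subsection{Hessenberg spaces and root vectors}

Let $\gp$ be the space of $n\times n$ matrices, with matrix units $E_{kl}$, and write $g\cdot A=gAg^{-1}$. A \emph{Hessenberg space} is a $B$-stable linear subspace $H\subseteq\gp$. It defines the closed subvariety
\[\He(X,H)=\{[g]\in G/B: g^{-1}\cdot X\in H\}.\]
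The variety $\He(X,h)$ comes from the space $H_h=\langle E_{kl}:k\leq h(l)\rangle$. Among these spaces are the rectangles
\[H_{ij}=\langle E_{kl}: k\leq i,\ l\geq j\rangle.\]

We name off-diagonal positions by roots. For $i\neq j$ and $\alpha=\epsilon_i-\epsilon_j$, put $E_\alpha=E_{ij}$, and let $A_\alpha$ be the $(i,j)$ entry of a matrix $A$. The highest root is $\theta=\epsilon_1-\epsilon_n$.

\begin{definition}
For each root $\alpha$, let $\Or_\alpha$ be the orbit $B\cdot E_\alpha$ and let $H_\alpha$ be its linear span. Thus $H_\alpha$ is the smallest Hessenberg space containing $E_\alpha$.
\end{definition}

The next lemma collects what we need to know about root vectors.

\begin{lemma} \label{facts}
Let $\alpha$ and $\beta$ be roots.
\begin{enumerate}
\item \label{weyl} $W$ is transitive on the roots, and $w\cdot E_\alpha\in\C^*E_{w\alpha}$.
\item \label{parabolic} The stabilizer $P$ of the line $\C E_\theta$ is connected and contains $B$.
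\item \label{leading} Every $A\in\Or_\alpha$ has $A_\alpha\neq 0$.
\item \label{coroot} There is a one-parameter subgroup $\beta^\vee:\C^*\to B$ with $\beta^\vee(t)\cdot E_\beta=t^2E_\beta$ and
\[\lim_{t\to\infty}t^{-2}\,\beta^\vee(t)\cdot A=A_\beta E_\beta\quad\textup{for all }A\in\gp.\]
In particular $\Or_\beta$ is stable under nonzero scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{weyl} is the identity $w\cdot E_{ij}=E_{w(i),w(j)}$. The group $P$ consists of the invertible matrices preserving $\langle e_1\rangle$ and $\langle e_1,\ldots,e_{n-1}\rangle$. It is Zariski open in a vector space, which gives Part \ref{parabolic}. Part \ref{leading} is the case $(k,l)=(i,j)$ of
\begin{equation} \label{entry}
(b\cdot E_{ij})_{kl}=b_{ki}\,(b^{-1})_{jl}.
\end{equation}
For $\beta=\epsilon_k-\epsilon_l$, let $\beta^\vee(t)$ be diagonal with $t$ in place $k$, with $t^{-1}$ in place $l$, and with ones elsewhere. Conjugation by it multiplies the $(k,l)$ entry by $t^2$ and each other entry by some $t^m$ with $m\leq 1$. This gives Part \ref{coroot}.
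\end{proof}

\section{The geometry of $\X{H}$} \label{main}

Write $\X{H}=\He(E_\theta,H)$. Let $\Or=G\cdot E_\theta$ be the minimal nilpotent orbit and consider the open map
\[\pi:G\longrightarrow\Or,\qquad \pi(g)=g^{-1}\cdot E_\theta.\]
By definition $\X{H}=[\pi^{-1}(\Or\cap H)]$. Lemma \ref{facts} gives $\pi(BwB)=\Or_{w^{-1}\theta}$, so the Bruhat decomposition gives the familiar fact that $\Or$ is the union of the orbits $\Or_\beta$ (compare \cite[Lemma 6.1.1]{BP}). A Hessenberg space contains every $B$-orbit that it meets. Hence
\begin{equation} \label{cells}
\Or\cap H=\bigcup_{E_\beta\in H}\Or_\beta
\qquad\textup{and}\qquad
\X{H}=\bigcup_{E_{w^{-1}\theta}\in H}[Bw].
\end{equation}

The key step is that, inside $\Or$, the span of a $B$-orbit is no larger than its closure. Closures of subsets of $\Or$ are taken in $\Or$.

\begin{lemma} \label{limit}
If some $A\in\Or_\alpha$ has $A_\beta\neq 0$, then $\Or_\beta\subseteq\overline{\Or_\alpha}$. Consequently $\Or\cap H_\alpha=\overline{\Or_\alpha}$.
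\end{lemma}

\begin{proof}
By Lemma \ref{facts} Part \ref{coroot}, the curve $A_\beta^{-1}t^{-2}\,\beta^\vee(t)\cdot A$ lies in $\Or_\alpha$ and tends to $E_\beta$. Since $\overline{\Or_\alpha}$ is $B$-stable, it contains $\Or_\beta$.

If $E_\beta\in H_\alpha$, then the linear function $A\mapsto A_\beta$ cannot vanish on the spanning set $\Or_\alpha$. So Equation \ref{cells} gives $\Or\cap H_\alpha\subseteq\overline{\Or_\alpha}$. The reverse inclusion holds because $H_\alpha$ is closed.
\end{proof}

\begin{theorem}[Tymoczko] \label{schubert}
For each root $\alpha$, the set $\{u\in W:u^{-1}\theta=\alpha\}$ has a largest element $w_\alpha$ in the Bruhat order, and $\X{H_\alpha}=Y_{w_\alpha}$.
\end{theorem}

\begin{proof}
Choose $u$ with $u^{-1}\theta=\alpha$. The vector $g^{-1}\cdot E_\theta$ is a multiple of $bu^{-1}\cdot E_\theta$ exactly when $gbu^{-1}\in P$. Thus $\pi^{-1}(\Or_\alpha)=PuB$, which is irreducible because $P$ and $B$ are connected. Lemma \ref{limit} and Equation \ref{open} give
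\[\pi^{-1}(\Or\cap H_\alpha)=\overline{PuB}.\]
So $\X{H_\alpha}$ is irreducible and $[Pu]$ is dense in it. As a closed irreducible union of Schubert cells, it equals some $Y_w$.

The cell $[Bw]$ is open in $Y_w$, so it meets $[Pu]$. Therefore $w\in PuB$, which says that $E_{w^{-1}\theta}\in\Or_\alpha$. Lemma \ref{facts} Part \ref{leading} forces $w^{-1}\theta=\alpha$. Finally, every $v$ with $v^{-1}\theta=\alpha$ has $[v]\in\X{H_\alpha}=Y_w$, that is, $v\leq w$.
\end{proof}

We now translate the theorem into rectangles and permutations.

\begin{corollary} \label{explicit}
Let $\alpha=\epsilon_i-\epsilon_j$ with $i\neq j$. The spaces $H_{ij}$ and $H_\alpha$ contain the same root vectors, and $\X{H_{ij}}=Y_{w_\alpha}$. The permutation $w_\alpha$ has $w_\alpha(i)=1$ and $w_\alpha(j)=n$, and its other values decrease from left to right. Moreover
\[\dim\X{H_{ij}}=
\begin{cases}
\binom{n}{2}-(n-i+j-1) & \textup{if } j<i,\\[2pt]
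\binom{n}{2}-(n-i+j-2) & \textup{if } j>i.
\end{cases}\]
\end{corollary}

\begin{proof}
We have $H_\alpha\subseteq H_{ij}$ because $E_{ij}\in H_{ij}$. Conversely, suppose $k\leq i$, $l\geq j$, and $k\neq l$. Both factors in Equation \ref{entry} are nonzero for generic $b\in B$, so Lemma \ref{limit} puts $E_{kl}$ in $H_\alpha$. Equation \ref{cells} now gives $\X{H_{ij}}=\X{H_\alpha}=Y_{w_\alpha}$.

The condition $w^{-1}\theta=\alpha$ means $w(i)=1$ and $w(j)=n$. For any such $w$, the non-inversions involving position $i$ or $j$ are the $n-i$ pairs $(i,q)$ with $q>i$ and the $j-1$ pairs $(p,j)$ with $p<j$. These lists share one pair if $i<j$ and none otherwise. There are no further non-inversions exactly when the remaining values decrease. This identifies the longest such permutation, which is $w_\alpha$, and gives its length.
\end{proof}

\subsection{Components and purity}

The components of $\X{H}$ come from the largest spaces $H_\alpha$ inside $H$.

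\begin{definition} \label{corner}
A root $\alpha$ is a corner of $H$ if $E_\alpha\in H$ and no root $\beta\neq\alpha$ satisfies $E_\alpha\in H_\beta\subseteq H$.
\end{definition}

\begin{corollary} \label{components}
For every Hessenberg space $H$, the map $\alpha\mapsto Y_{w_\alpha}$ is a bijection from the corners of $H$ to the irreducible components of $\X{H}$. If $\X{H}$ is nonempty, it is connected.
\end{corollary}

\begin{proof}
If $E_\alpha\in H$ then $\Or_\alpha\subseteq H_\alpha\subseteq H$. So Equation \ref{cells} and Theorem \ref{schubert} give
\[\X{H}=\bigcup_{E_\alpha\in H}Y_{w_\alpha}.\]
These irreducible varieties all contain $[1]$, and they are distinct because $w_\alpha$ determines $\alpha$. By Equation \ref{cells}, the variety $Y_{w_\alpha}$ lies in $Y_{w_\beta}=\X{H_\beta}$ exactly when $E_\alpha\in H_\beta$. The maximal members of the union are therefore those indexed by corners.
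\end{proof}

By Corollary \ref{explicit}, the corners are the off-diagonal positions of $H$ that have no other off-diagonal position of $H$ weakly to their southwest. Tymoczko assumes that $H$ is minimal among the spaces $H_h$ defining the same variety. The rectangles at the corners of such an $H$ span a subspace that defines the same variety, so they span $H$. They form her maximal decomposition, and Corollary \ref{components} specializes to \cite[Corollary 2.9]{T}.

\begin{corollary} \label{pure}
The variety $\X{H}$ is pure dimensional if and only if $j-i$ takes the same value at all corners $(i,j)$ of $H$.
\end{corollary}

\begin{proof}
Put $d=j-i$. The codimension of $\X{H_{ij}}$ is $n-1+d$ for $d<0$ and $n-2+d$ for $d>0$. This is a strictly increasing function of the nonzero integer $d$.
\end{proof}

For instance, take $h=(k,n,\ldots,n)$ with $2\leq k\leq n-2$. The corners are $(k,1)$ and $(n,2)$, so $\He(E_{1n},h)$ is connected and has components of codimensions $n-k$ and $1$. One can see them directly, since $E_{1n}V_1\subseteq V_k$ means that $e_1\in V_k$ or $V_1\subseteq\ker E_{1n}$. (The case $n=4$ appears in \cite[Section 2]{GP}.) So for every $n\geq 4$ there is a connected nilpotent Hessenberg variety that is not pure dimensional. Tymoczko's example $H_{41}+H_{54}$ for $n=5$ has components of dimensions $9$ and $7$.

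\section{The semisimple example} \label{semisimple}

For completeness we include the other counterexample in \cite{T}. It is independent of Section \ref{main}, and the proof is a condensed form of hers.

\begin{proposition}[Tymoczko]
Let $n\geq 3$, let $X=\operatorname{diag}(1,\ldots,1,0)$, and let $h=(n-1,\ldots,n-1,n)$. Write $F$ for the flag variety of $\C^{n-1}$. Then $\He(X,h)$ is the disjoint union of a copy of $F$ and an $F$-bundle over $\Pp^{n-2}$, so it is not pure dimensional.
\end{proposition}

\begin{proof}
The only condition on a flag is that $V_{n-1}$ be $X$-stable. Sending a flag to $V_{n-1}$ makes $G/B$ an $F$-bundle over the projective space of hyperplanes. The hyperplane $\ker\phi$ is $X$-stable exactly when $\phi$ is an eigenvector of the transpose of $X$. The two eigenspaces have dimensions $1$ and $n-1$, so the stable hyperplanes form a point and a disjoint $\Pp^{n-2}$.
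\end{proof}

\section{Passing to all Lie types} \label{types}

Now let $G$ be a connected complex reductive group with Lie algebra $\gp$, Borel subgroup $B$, maximal torus $T\subseteq B$, and Weyl group $W$. Fix a representative in $G$ for each element of $W$. Assume that the root system is irreducible, with highest root $\theta$, and call a root \emph{long} if it has the same length as $\theta$. The dot denotes the adjoint action. Choose root vectors $E_\alpha$, and let $A_\alpha$ be the coefficient of $E_\alpha$ in the root space decomposition of $A\in\gp$.

Hessenberg spaces, $\Or_\alpha$, $H_\alpha$, and $\X{H}$ are defined as before. Since $B$ is connected, a subspace is $B$-stable exactly when $[\bo,H]\subseteq H$, which is the definition used in \cite{T}. In Definition \ref{corner} we now take both $\alpha$ and $\beta$ to be long.

No root is longer than $\theta$. So if $\beta$ is long, the Cauchy--Schwarz inequality gives
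\begin{equation} \label{pairing}
\langle\gamma,\beta^\vee\rangle=\frac{2(\gamma,\beta)}{(\beta,\beta)}\in\{-1,0,1\}
\quad\textup{for all roots }\gamma\neq\pm\beta.
\end{equation}

\begin{lemma} \label{general facts}
Lemma \ref{facts} holds for $G$ when ``root'' is read as ``long root.''
\end{lemma}

\begin{proof}
Part \ref{weyl} holds because roots of equal length are $W$-conjugate \cite[Chapter VI, \S 1.3]{Bo}. Part \ref{parabolic} holds because $B$ preserves the highest weight line and every closed subgroup containing $B$ is connected \cite[Section 6.4]{Sp}. For Part \ref{leading}, the torus rescales $E_\alpha$, while the unipotent radical of $B$ only adds vectors of higher weight. For Part \ref{coroot}, use the coroot $\beta^\vee:\C^*\to T$. It multiplies $E_\beta$ by $t^2$. By Equation \ref{pairing}, it multiplies every other weight space of $\gp$, including the zero weight space, by some $t^m$ with $m\leq 1$.
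\end{proof}

\begin{theorem} \label{general}
For each long root $\alpha$ there is a largest $w_\alpha\in W$ with $w_\alpha^{-1}\theta=\alpha$, and $\He(E_\theta,H_\alpha)=Y_{w_\alpha}$. For every Hessenberg space $H$, the irreducible components of $\He(E_\theta,H)$ are the varieties $Y_{w_\alpha}$ with $\alpha$ a corner of $H$.
\end{theorem}

\begin{proof}
Equation \ref{cells}, Lemma \ref{limit}, Theorem \ref{schubert}, and Corollary \ref{components} were proved from Section \ref{standard} and Lemma \ref{facts} alone. By Lemma \ref{general facts} their proofs apply word for word, with all roots taken to be long.
\end{proof}

The same proof gives the extension in \cite{EPS} to an irreducible representation of a semisimple group with highest weight $\lambda\neq 0$. Replace long root vectors by extremal weight vectors. In Part \ref{coroot}, for the weight $w\lambda$, use the cocharacter $w(2\rho^\vee)$, where $2\rho^\vee$ is the sum of the positive coroots, and replace the exponent $2$ by $\langle\lambda,2\rho^\vee\rangle$.

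The dimension formula and purity criterion, which \cite{T} gives for $GL_n$, also have uniform versions. Let $\hgt\alpha^\vee$ be the sum of the coefficients of $\alpha^\vee$ in the basis of simple coroots, so that $2\hgt\alpha^\vee=\sum_{\gamma>0}\langle\gamma,\alpha^\vee\rangle$. The formula below is equivalent to a length formula of Juteau \cite[Section 1]{J}, who credits the simply-laced case to Carter. We prove it by a direct count.

\begin{proposition}
For each long root $\alpha$, the codimension of $Y_{w_\alpha}$ in $G/B$ is
\[\hgt\theta^\vee+\hgt\alpha^\vee-\varepsilon,\]
where $\varepsilon=1$ if $\alpha>0$ and $\varepsilon=0$ if $\alpha<0$. Hence $\He(E_\theta,H)$ is pure dimensional if and only if $\hgt\alpha^\vee$ takes the same value at all corners $\alpha$ of $H$.
\end{proposition}

\begin{proof}
Let $u^{-1}\theta=\alpha$. The orbit $[Pu]$ is dense in $Y_{w_\alpha}$, so the codimension $c$ equals that of $\pa+u\cdot\bo$ in $\gp$, where $\pa$ is the Lie algebra of $P$. A root vector $E_\delta$ lies outside $\pa$ exactly when $\delta+\theta$ is a root or zero. Since $\theta$ is long, this happens exactly when $\langle\delta,\theta^\vee\rangle<0$. Thus $c$ counts the roots $\delta$ with $\langle\delta,\theta^\vee\rangle<0$ and $u^{-1}\delta<0$. Substituting $\gamma=-u^{-1}\delta$, it counts the positive roots $\gamma$ with $\langle\gamma,\alpha^\vee\rangle>0$. By Equation \ref{pairing},
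\[c+\varepsilon=\sum_{\gamma>0}\max\bigl(\langle\gamma,\alpha^\vee\rangle,0\bigr)
=\frac12\sum_{\gamma>0}\bigl|\langle\gamma,\alpha^\vee\rangle\bigr|+\frac12\sum_{\gamma>0}\langle\gamma,\alpha^\vee\rangle.\]
The last term is $\hgt\alpha^\vee$. The sum of absolute values is half the same sum over all roots, so it does not change when $\alpha$ is replaced by its conjugate $\theta$. Since $\theta$ is dominant, that term is $\hgt\theta^\vee$. This proves the formula. As in Corollary \ref{pure}, the codimension is a strictly increasing function of the nonzero integer $\hgt\alpha^\vee$, which gives the criterion.
\end{proof}

\section{Questions} \label{questions}

Our argument sees only the underlying sets. For $GL_n$ and $h(k)\geq k$, Goldin and Precup \cite{GP} determine when the natural scheme structure on $\He(E_{1n},h)$ is reduced.

\begin{question}
In general Lie type, for which Hessenberg spaces $H$ is the scheme-theoretic intersection $\Or\cap H$ reduced?
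\end{question}

Lemma \ref{limit} relies on every $B$-orbit in $\Or$ containing a root vector, which fails for most nilpotent orbits.

\begin{question}
In a larger nilpotent orbit, which $B$-orbit closures are cut out by their linear spans?
\end{question}

\end{document}
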